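\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp lower bounds for the $q$-symmetrizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The $q$-symmetrizer $P_n=\sum_\si q^{\inv(\si)}\si$ defines the inner
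product of the $q$-Fock space. We show that the best constant in Bo\.zejko's
inequality $P_n\ge\om\,(1\otimes P_{n-1})$ equals Euler's product
$\prod(1-q^k)$ up to a power of $1-q$. This determines its exponential rate of
decay as $q\to1$. We also prove a two-sided inequality
$P_{n+m}\ge\ka\,(P_n\otimes P_m)$ with $\ka>0$ independent of $n$ and $m$. It
follows that the smallest eigenvalue of $P_n$ stays within constant factors of a
geometric sequence, whose ratio we show to be of exact order $1-q$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section1}

Let $\Sym_n$ be the symmetric group of degree $n$, and let $\inv(\si)$ be the
number of inversions of $\si\in\Sym_n$. The element
\begin{equation}\label{Pn}
P_n=\sum_{\si\in\Sym_n}q^{\inv(\si)}\si, \qquad 0<q<1,
\end{equation}
of the group algebra is called the \emph{$q$-symmetrizer}. Up to normalization
it is the Mallows distribution \cite{Mallows}. Zagier \cite{Zagier} and Bo\.zejko
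and Speicher \cite{BS1} proved that $P_n$ is positive and invertible. It
therefore defines an inner product on the $n$th tensor power of a Hilbert space,
and this yields the Fock representation of the relations
$a_ia_j^*-qa_j^*a_i=\delta_{ij}$.

Analysis on the $q$-Fock space requires a quantitative form of this positivity.
The standard one is the inequality
\begin{equation}\label{Boz}
P_n\ge\om\,(1\otimes P_{n-1}), \qquad n=2,3,\dots,
\end{equation}
with $\om>0$ independent of $n$, due to Dykema and Nica \cite{DN} and Bo\.zejko
\cite{Bo}. It is used, for instance, in the construction of conjugate variables
for $q$-Gaussian systems \cite{MiS}. Let $\om(q)$ be the best constant in
\eqref{Boz}. Equivalently, $\om(q)$ is the spectral gap of $\sum a_i^*a_i$ when
there are infinitely many generators. Up to an inessential prefactor, the bound
obtained in \cite{DN}, \cite{Bo} is
\begin{equation}\label{old}
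\om(q)\ge\frac1{1-q}\prod_{k=1}^\infty\frac{1-q^k}{1+q^k}
=\exp\left(-\frac{\pi^2/4+o(1)}{1-q}\right), \qquad q\to1.
\end{equation}
To our knowledge \eqref{old} has not been improved, and the true rate of decay
of $\om(q)$ has not been determined.

In this paper we determine this rate. It is governed by Euler's function
$$
\varphi=\varphi(q)=\prod_{k=1}^\infty(1-q^k)
=\exp\left(-\frac{\pi^2/6+o(1)}{1-q}\right).
$$
Namely, for all $0<q<1$ we prove that
$$
\frac{(1-q)\,\varphi}{12}\le\om(q)\le\frac{\varphi}{1-q}
$$
(Theorem \ref{thm1}). The bound \eqref{old} comes from estimating the norm of the
inverse of a certain non-normal operator. We shall see that for this norm the
exponent $\pi^2/4$ is correct. We look instead at one diagonal block of the
inverse, in which all the alternating terms disappear. What remains is a multiple
of the law of a product of rotations through independent geometric numbers of
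steps, and its spectral radius is simply its total mass.

Inequality \eqref{Boz} cuts off a single letter. We next cut a word at an
arbitrary place and show that
$$
P_{n+m}\ge\ka\,(P_n\otimes P_m)
$$
with $\ka>0$ independent of both $n$ and $m$ (Theorem \ref{thm2}). Iterating
\eqref{Boz} gives only a constant that is exponentially small in $\min(n,m)$, and
we are not aware of an earlier uniform bound. The logarithm of the best $\ka$ is
again of order $-1/(1-q)$, but $\ka$ is exponentially smaller than $\om$. To see
this we use the distribution of displacements in the Mallows permutation of $\Z$,
found by Gnedin and Olshanski \cite{GO}.

Finally, we show that the smallest eigenvalue of $P_n$ lies between two constant
multiples of $\Lambda^n$, where $(1-q)/4\le\Lambda\le8(1-q)$ (Theorem
\ref{thm3}). For comparison, iterating \eqref{old} bounds $\Lambda$ from below
only by an exponentially small quantity. We do not find the exact values of
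$\om$, $\ka$ or $\Lambda$, nor the precise exponential rate of $\ka$.

\section{Preliminaries on the $q$-symmetrizer}\label{section2}

In this section we fix the notation and define the constants to be estimated.
Throughout, $0<q<1$ and $\eps:=1-q$. We write
$$
(x;q)_n=\prod_{i=0}^{n-1}(1-xq^i), \qquad
\qbin{n}{k}=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}}.
$$
Thus $\varphi=(q;q)_\infty$ and $\qbin nk\le\min\{\binom nk,1/\varphi\}$. Since
$q^k/(1-q^k)\le1/(k\eps)$, we have
\begin{equation}\label{phi}
\log\frac1\varphi=\sum_{k\ge1}\frac{q^k}{k(1-q^k)}\le\frac{\pi^2}{6\eps}.
\end{equation}
The classical $q$-series identities used below can be found in \cite{GR}.

Permutations are composed from right to left, and $s_i$ is the transposition of
$i$ and $i+1$. The algebra $\C[\Sym_n]$ acts on $\ell^2(\Sym_n)$ by left
multiplication. Norms, spectra and operator inequalities refer to this action. An
inequality valid there holds in every unitary representation of $\Sym_n$. If an
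element has nonnegative coefficients, then its norm and its spectral radius both
equal the sum of the coefficients.

For $x\in\C[\Sym_n]$ and $y\in\C[\Sym_m]$, we regard $x\otimes y$ as an element
of $\C[\Sym_{n+m}]$ via the standard embedding of $\Sym_n\times\Sym_m$. We set
$P_0=P_1=1$ and $Y_n:=P_n^{-1}$.

Every coset $(\Sym_n\times\Sym_m)d$ contains a unique element $d$ with the fewest
inversions, and $\inv(\si d)=\inv(\si)+\inv(d)$ for
$\si\in\Sym_n\times\Sym_m$. Summing over these representatives, we get
\begin{equation}\label{coset}
P_{n+m}=(P_n\otimes P_m)\,D_{n,m}, \qquad D_{n,m}:=\sum_d q^{\inv(d)}d.
\end{equation}
The coefficients of $D_{n,m}$ add up to $\qbin{n+m}{n}$. Note that $D_{n,m}$ is
similar to the positive element
$(P_n\otimes P_m)^{-1/2}P_{n+m}(P_n\otimes P_m)^{-1/2}$.

\begin{definition}
Let $\ka_{n,m}$ be the smallest eigenvalue of $D_{n,m}$, that is, the largest
$\ka$ for which $P_{n+m}\ge\ka\,(P_n\otimes P_m)$. We put
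$$
\om_n:=\ka_{1,n-1}, \qquad \om(q):=\inf_{n\ge1}\om_n, \qquad
\ka(q):=\inf_{n,m\ge1}\ka_{n,m}.
$$
\end{definition}

\begin{proposition}\label{prop1}
{\rm(i)} $P_{n+m}\le\qbin{n+m}{n}\,P_n\otimes P_m$. Equivalently,
$Y_n\otimes Y_m\le\qbin{n+m}{n}\,Y_{n+m}$.

{\rm(ii)} $\ka_{n,m}=\ka_{m,n}$.

{\rm(iii)} $\ka_{n,m}$ is a nonincreasing function of $q$.
\end{proposition}

\begin{proof}
(i) The spectral radius of $D_{n,m}$ is the sum of its coefficients.

(ii) Conjugate by the order-reversing permutation.

(iii) For $0<r<1$ the function $r^{\inv(\si)}$ is positive definite. By Schur's
product theorem, multiplying the coefficients of a positive element by this
function preserves positivity. This operation replaces $q$ by $rq$ in
$P_{n+m}-\ka\,(P_n\otimes P_m)$.
\end{proof}

The automorphism $\si\mapsto\operatorname{sgn}(\si)\si$ replaces $q$ by $-q$.
Hence our inequalities in the group algebra also hold for $-1<q<0$, with $|q|$ in
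the constants.

\section{The one-sided inequality}\label{section3}

Our main result is the following.

\begin{theorem}\label{thm1}
For every $n\ge1$,
\begin{equation}\label{finite}
\frac{(q^2;q)_{n-1}}{n}\le\om_n\le(q^2;q)_{n-1}.
\end{equation}
Moreover,
\begin{equation}\label{main}
\frac{(1-q)\,\varphi}{12}\le\om(q)\le\frac{\varphi}{1-q}.
\end{equation}
\end{theorem}

\begin{corollary}
We have $\lim_{q\to1}(1-q)\log\om(q)=-\pi^2/6$.
\end{corollary}

The proof goes as follows. We recall Zagier's factorization of $D_{1,n-1}$ (Lemma
\ref{lemma1}) and use it to compute a diagonal block of $P_n^{-1}$. This gives
\eqref{finite} (Lemma \ref{lemma2}). The lower bound in \eqref{finite}
deteriorates as $n\to\infty$, but $\om_n$ itself stabilizes geometrically fast
(Lemma \ref{lemma3}). It is therefore enough to apply \eqref{finite} with $n$ of
order $\eps^{-2}$.

\begin{proof}[Proof of Theorem \ref{thm1}]
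The case $n=1$ is trivial, so let $n\ge2$. Let $\Sym'\subset\Sym_n$ be the
stabilizer of $1$, and write $P=P_n$ and $P'=1\otimes P_{n-1}$. Introduce the
cycles
$$
t_k:=s_1s_2\cdots s_k, \qquad t'_k:=s_2s_3\cdots s_k\in\Sym',
$$
with the convention $t_0=t'_1=1$. Thus $t_k(j)=j+1$ for $j\le k$, and
$t_k(k+1)=1$. In this notation \eqref{coset} reads
$$
P=P'M_n, \qquad M_n:=D_{1,n-1}=\sum_{k=0}^{n-1}q^kt_k.
$$
The next identity is from \cite{Zagier}. We include the short proof to fix the
order of the factors.

\begin{lemma}\label{lemma1}
We have $M_nA=B$, where
\begin{align*}
A&:=(1-q^{n-1}t_{n-1})\cdots(1-q^2t_2)(1-qt_1),\\
B&:=(1-q^{n}t'_{n-1})\cdots(1-q^3t'_2)(1-q^2t'_1).
\end{align*}
\end{lemma}

\begin{proof}
From $t_{n-1}s_i=s_{i+1}t_{n-1}$ for $i\le n-2$ we get
$t_kt_{n-1}=t'_{n-1}t_{k-1}$ for $1\le k\le n-1$. Therefore
$$
M_n(1-q^{n-1}t_{n-1})=(1-q^nt'_{n-1})M_{n-1},
$$
and it remains to iterate.
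\end{proof}

\begin{lemma}\label{lemma2}
The bounds \eqref{finite} hold.
\end{lemma}

\begin{proof}
Let $E:\C[\Sym_n]\to\C[\Sym']$ be the linear map that erases all permutations
outside $\Sym'$. It commutes with left and right multiplication by elements of
$\C[\Sym']$.

Expanding $A$, we obtain a combination of products $t_{k_j}\cdots t_{k_1}$ with
$1\le k_1<\dots<k_j$. Since $k_i\ge i$, such a product sends $1$ to $j+1$. Only
the empty product lies in $\Sym'$, so $E(A)=1$ and
\begin{equation}\label{block}
E(M_n^{-1})=E(AB^{-1})=B^{-1}.
\end{equation}
Each factor of $B$ is inverted by a geometric series. Hence $B^{-1}$ has
nonnegative coefficients, and their sum is $1/(q^2;q)_{n-1}$.

Now consider the positive element
$$
X:=(P')^{1/2}P^{-1}(P')^{1/2}=(P')^{1/2}M_n^{-1}(P')^{-1/2},
$$
whose norm is $1/\om_n$. Split $\ell^2(\Sym_n)$ into $n$ orthogonal subspaces
according to the cosets $\Sym'g$. Every diagonal block of $X$ is a copy of
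$E(X)$, so $E(X)$ is positive. By \eqref{block} it is similar to $B^{-1}$.
Consequently, its norm is the spectral radius of $B^{-1}$:
$$
\|E(X)\|=\frac1{(q^2;q)_{n-1}}.
$$
Finally,
$$
\|E(X)\|\le\|X\|\le n\|E(X)\|.
$$
The first inequality is clear. The second is an elementary case of the
Pimsner--Popa inequality \cite{PP}: if $f=f_1+\dots+f_n$ is the decomposition of
a vector over the cosets, then
$$
\|X^{1/2}f\|^2\le n\sum_i\|X^{1/2}f_i\|^2\le n\|E(X)\|\,\|f\|^2.
$$
This proves \eqref{finite}.
\end{proof}

The next lemma compares two consecutive degrees. An estimate of a similar kind is
used in \cite{DN}.

\begin{lemma}\label{lemma3}
For $n\ge2$ we have $\om_n\ge\om_{n-1}-q^{n-1}$.
\end{lemma}

\begin{proof}
Put $Q=P_{n-1}\otimes1$, $P''=1\otimes P_{n-2}\otimes1$ and $t=t_{n-1}$. Then
$tQt^{-1}=P'$. By \eqref{coset},
$$
P=QR, \qquad P'=P''R', \qquad Q=P''M_{n-1},
$$
where
$$
R'=\sum_{k=0}^{n-2}q^ks_{n-1}s_{n-2}\cdots s_{n-k}, \qquad R=R'+q^{n-1}t^{-1}.
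$$
Comparing the factorizations $P=P''R'M_n$ and $P=P''M_{n-1}R$, we see that
$$
M_{n-1}R=R'M_n.
$$

Let $\la=\om_n$, and take a nonzero $f\in\ell^2(\Sym_n)$ with $M_nf=\la f$, that
is, $Pf=\la P'f$. For $g:=Rf$ we obtain
\begin{equation}\label{almost}
(M_{n-1}-\la)g=\la(R'-R)f=-q^{n-1}\la\,t^{-1}f.
\end{equation}
We measure both sides in the norm $\|h\|_Q^2=\langle Qh,h\rangle$. First,
$$
\|\la\,t^{-1}f\|_Q^2=\la^2\langle P'f,f\rangle=\la\langle Pf,f\rangle.
$$
Next, $P\ge\la Q$ by Proposition \ref{prop1}(ii), so that
$Q^{-1}\ge\la P^{-1}$ and
$$
\|g\|_Q^2=\langle Q^{-1}Pf,Pf\rangle\ge\la\langle Pf,f\rangle>0.
$$
Thus \eqref{almost} yields $\|(M_{n-1}-\la)g\|_Q\le q^{n-1}\|g\|_Q$.

The operator $M_{n-1}$ is self-adjoint for the inner product defined by $Q$,
because $QM_{n-1}=Q(P'')^{-1}Q$. It therefore has an eigenvalue within distance
$q^{n-1}$ of $\la$. All its eigenvalues are at least $\om_{n-1}$, and the claim
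follows.
\end{proof}

We can now prove \eqref{main}. Since $(q^2;q)_\infty=\varphi/\eps$, the upper
bound follows from \eqref{finite} by letting $n\to\infty$.

For the lower bound, fix $n$. For $N\le n$, \eqref{finite} gives
$\om_N\ge\varphi/(n\eps)$. For $N>n$, Lemma \ref{lemma3} gives
$\om_N\ge\om_n-q^n/\eps$. Hence
$$
\eps\,\om(q)\ge\frac{\varphi}{n}-q^n.
$$
Take $n=\lceil5/\eps^2\rceil\le6/\eps^2$. Using $12\eps^{-2}\le e^{3/\eps}$ and
\eqref{phi}, we find
$$
2nq^n\le12\eps^{-2}e^{-5/\eps}\le e^{-2/\eps}\le\varphi.
$$
Therefore $\eps\,\om(q)\ge\varphi/(2n)\ge\eps^2\varphi/12$, and the theorem is
proved.
\end{proof}

\section{The two-sided inequality}\label{section4}

We now allow both blocks to be arbitrarily long.

\begin{theorem}\label{thm2}
The constant $\ka(q)$ is positive. More precisely,
\begin{equation}\label{two}
\exp\left(-\frac{46}{1-q}\right)\le\ka(q)\le\frac{16\,\varphi^2}{1-q}.
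\end{equation}
\end{theorem}

\noindent{\bf Comments.} (i) Together with Proposition \ref{prop1}(i), the
theorem says that the quadratic forms $P_{n+m}$ and $P_n\otimes P_m$ are
equivalent, uniformly in $n$ and $m$.

(ii) The upper bound in \eqref{two} has exponential rate $\pi^2/3$, which is
twice the rate of $\om(q)$. We have not tried to optimize the number $46$.

\begin{proof}[Proof of the lower bound]
Let $w_k$ be the order-reversing permutation in $\Sym_k$, and put
$$
Z_k:=q^{\binom k2}w_kY_k.
$$
Since $w_k$ is an involution commuting with $P_k$, the element $Z_k$ is
self-adjoint and
\begin{equation}\label{Z}
-q^{\binom k2}Y_k\le Z_k\le q^{\binom k2}Y_k.
\end{equation}
We start from a variant of the alternating-sum identity on which the positivity
proof in \cite{BS2} is based. See \cite{MeS} for related expansions of $Y_n$.

\begin{lemma}\label{lemma4}
For $n\ge1$,
\begin{equation}\label{rec}
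Y_n=\sum_{k=1}^n(-1)^{k-1}Z_k\otimes Y_{n-k}.
\end{equation}
Consequently, for $n,m\ge1$,
\begin{equation}\label{cut}
Y_{n+m}=Y_n\otimes Y_m+\sum_{a=1}^n\sum_{b=1}^m(-1)^{a+b-1}\,
Y_{n-a}\otimes Z_{a+b}\otimes Y_{m-b}.
\end{equation}
\end{lemma}

\begin{proof}
Call $i$ a left descent of $\si$ if $\inv(s_i\si)<\inv(\si)$. For
$0\le k\le n-1$, let $U_k$ be the part of the sum \eqref{Pn} formed by the
permutations whose set of left descents is $\{1,\dots,k\}$. Put $U_{-1}=U_n=0$.
By \eqref{coset}, for $0\le k\le n$,
$$
(Z_k\otimes Y_{n-k})P_n=q^{\binom k2}w_kD_{k,n-k}.
$$
The right-hand side is the part of \eqref{Pn} formed by the permutations for
which $1,\dots,k-1$ are left descents and $k+1,\dots,n-1$ are not. So it equals
$U_{k-1}+U_k$. The alternating sum over $k$ telescopes to zero, which gives
\eqref{rec}.

Iterating \eqref{rec} expresses $Y_n$ as the sum of
$(-1)^{n-r}Z_{k_1}\otimes\dots\otimes Z_{k_r}$ over all compositions
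$(k_1,\dots,k_r)$ of $n$. View a composition of $n+m$ as a division of
$\{1,\dots,n+m\}$ into intervals. Either $n$ and $n+1$ lie in different
intervals, or they lie in one interval $\{n-a+1,\dots,n+b\}$. Grouping the terms
accordingly gives \eqref{cut}.
\end{proof}

Let $K_{n,m}:=1/\ka_{n,m}$ be the least $K$ such that
$Y_{n+m}\le K\,Y_n\otimes Y_m$. By \eqref{Z} and Proposition \ref{prop1}(i),
\begin{align*}
\pm\,Y_{n-a}\otimes Z_{a+b}\otimes Y_{m-b}
&\le q^{\binom{a+b}2}K_{a,b}\;Y_{n-a}\otimes Y_a\otimes Y_b\otimes Y_{m-b}\\
&\le q^{\binom{a+b}2}K_{a,b}\qbin na\qbin mb\;Y_n\otimes Y_m.
\end{align*}
Thus \eqref{cut} implies
\begin{equation}\label{system}
K_{n,m}\le1+\sum_{a=1}^n\sum_{b=1}^m\qbin na\qbin mb\,q^{\binom{a+b}2}K_{a,b}.
\end{equation}
We use \eqref{system} twice. The first use gives an exponential bound.

\begin{lemma}\label{lemma5}
If $q\ge1/2$, then $K_{n,m}\le11^{n+m}e^{1/\eps}$.
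\end{lemma}

\begin{proof}
Put
$$
\theta_k:=\tfrac1{11}\min(k\eps,1), \qquad v_k:=(\theta_1\cdots\theta_k)^{-1}.
$$
Since $\eps^{-j}/j!\le e^{1/\eps}$ for every $j$, we have
$v_k\le11^ke^{1/\eps}$. We claim that for $k\ge2$
\begin{equation}\label{super}
1+\sum_{j=2}^k\binom kj q^{\binom j2}v_j\le v_k.
\end{equation}

Let $s=\min(k-1,\lfloor1/\eps\rfloor)$. Then $\frac12\min(k\eps,1)\le s\eps\le1$.
As $\eps\le1/2$, we have $q^{s/2}\ge1/2$ and
$1-q^{s/2}\ge1-e^{-s\eps/2}\ge3s\eps/8$. Therefore
$q^{s/2}-q^s\ge3s\eps/16\ge\theta_k$.

Next, $1\le v_1$, and $v_j\le\theta_k^{k-j}v_k$ because $\theta_k$ is
nondecreasing. Also $\binom j2\ge sj-\binom{s+1}2$ for all integers $j$. Hence
the left-hand side of \eqref{super} is at most
$$
v_k\sum_{j=1}^k\binom kj q^{\binom j2}\theta_k^{k-j}
\le v_k\,q^{-\binom{s+1}2}(q^s+\theta_k)^k
\le v_k\,q^{s(k-s-1)/2}\le v_k,
$$
as claimed.

Now we show that $K_{n,m}\le v_k$ by induction on $k=n+m$. In \eqref{system},
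move the term $(a,b)=(n,m)$ to the left, and note that
$\sum_{a+b=j}\qbin na\qbin mb\le\binom kj$. The induction hypothesis and
\eqref{super} give
$$
\big(1-q^{\binom k2}\big)K_{n,m}
\le1+\sum_{j=2}^{k-1}\binom kjq^{\binom j2}v_j
\le\big(1-q^{\binom k2}\big)v_k.
$$
This proves the lemma.
\end{proof}

Still assuming $q\ge1/2$, substitute this bound back into \eqref{system}. We have
$\binom{a+b}2\ge\binom a2+\binom b2$ and, by the $q$-binomial theorem,
$$
\sum_{a=0}^n\qbin na q^{\binom a2}11^a=(-11;q)_n\le e^{11/\eps}.
$$
It follows that $K_{n,m}\le e^{23/\eps}$ for all $n,m$. For $q<1/2$, Proposition
\ref{prop1}(iii) gives $K_{n,m}\le e^{46}$. In both cases
$K_{n,m}\le e^{46/\eps}$.
\end{proof}

For the upper bound we need the following result of Gnedin and Olshanski
\cite[Theorem 5.1 and Section 7.2]{GO}. Let $\Sigma_I$ be a random permutation of
a finite interval $I\subset\Z$ with probabilities proportional to $q^{\inv}$. As
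$I$ increases to $\Z$, the probability $\Prob(\Sigma_I(j)=i)$ tends to $p(i-j)$,
where
\begin{equation}\label{disp}
p(d)=(1-q)\,\varphi\sum_{r,l\ge0:\;r-l=d}
\frac{q^{rl+r+l}}{(q;q)_r(q;q)_l}.
\end{equation}

\begin{proof}[Proof of the upper bound]
Let $I=\{1-n,\dots,n\}$, split into $I_-=\{1-n,\dots,0\}$ and
$I_+=\{1,\dots,n\}$. We apply the inequality
$P_{2n}\ge\ka(q)\,P_n\otimes P_n$ in the permutation representation $\C^I$. Let
$\Pi$, $\Pi_-$, $\Pi_+$ be the positive definite matrices with entries
$\Prob(\Sigma(j)=i)$ for the three intervals. Then
$$
\qbin{2n}{n}\,\Pi\ge\ka(q)\,(\Pi_-\oplus\Pi_+).
$$
The first row of $\Pi_+$ is $\Pi_+(1,j)=\eps q^{j-1}/(1-q^n)$. For a vector $F$
with restriction $F_+$ to $I_+$, the Cauchy--Schwarz inequality gives
$$
\langle\Pi_+F_+,F_+\rangle\ge\frac{|(\Pi_+F_+)(1)|^2}{\Pi_+(1,1)}
\ge\eps\,\Big|\sum_{j=1}^nq^{j-1}F(j)\Big|^2.
$$
Keep $F$ fixed and finitely supported, and let $n\to\infty$. We obtain
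\begin{equation}\label{toep}
\langle TF,F\rangle\ge\ka(q)\,\eps\,\varphi\,|\langle F,u\rangle|^2,
\end{equation}
where $T$ is convolution with $p$ on $\ell^2(\Z)$, and $u(j)=q^{j-1}$ for
$j\ge1$, $u(j)=0$ otherwise. By continuity, \eqref{toep} holds for all
$F\in\ell^2(\Z)$.

The symbol of $T$ is found from \eqref{disp} by summing over $l$ with Euler's
identity, and then over $r$ with the $q$-binomial theorem. For $|z|=1$,
$$
\sum_{d\in\Z}p(d)z^d
=\frac{\eps\,\varphi}{(q/z;q)_\infty}\sum_{r\ge0}\frac{(q/z;q)_r}{(q;q)_r}(qz)^r
=\frac{\varphi^2}{|(qz;q)_\infty|^2}.
$$
In particular, $T$ is invertible. Taking $F=T^{-1}u$ in \eqref{toep}, we get
$$
\frac1{\ka(q)}\ge\eps\,\varphi\,\langle T^{-1}u,u\rangle
=\frac{\eps}{\varphi}\int|(q^2z;q)_\infty|^2,
$$
where the integral is over the unit circle with its normalized Lebesgue measure.

On the circle, $|(q^2z;q)_\infty|\ge\frac14|(z;q)_\infty|$. Euler's expansion of
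$(z;q)_\infty$ and the Durfee square identity give
\begin{equation}\label{durfee}
\int|(z;q)_\infty|^2=\sum_{k\ge0}\frac{q^{k(k-1)}}{(q;q)_k^2}
\ge\sum_{k\ge0}\frac{q^{k^2}}{(q;q)_k^2}=\frac1\varphi.
\end{equation}
Hence $1/\ka(q)\ge\eps/(16\varphi^2)$, which completes the proof of Theorem
\ref{thm2}.
\end{proof}

\section{The smallest eigenvalue}\label{section5}

Let $\la_n$ be the smallest eigenvalue of $P_n$, or equivalently of the
$n!\times n!$ matrix $\big(q^{\inv(\si\tau^{-1})}\big)$.

\begin{theorem}\label{thm3}
There is a number $\Lambda=\Lambda(q)$ such that
$$
\varphi(q)\,\Lambda^n\le\la_n\le\frac{\Lambda^n}{\ka(q)}, \qquad n=1,2,\dots\,.
$$
It satisfies $(1-q)/4\le\Lambda\le8(1-q)$.
\end{theorem}

\begin{proof}
The smallest eigenvalue of $P_n\otimes P_m$ is $\la_n\la_m$. By Theorem
\ref{thm2} and Proposition \ref{prop1}(i),
$$
\ka(q)\,\la_n\la_m\le\la_{n+m}\le\varphi^{-1}\la_n\la_m.
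$$
Thus $\ka(q)\la_n$ is supermultiplicative and $\la_n/\varphi$ is
submultiplicative. By Fekete's lemma the limit $\Lambda=\lim\la_n^{1/n}$ exists,
and $\ka(q)\la_n\le\Lambda^n\le\la_n/\varphi$.

For the lower bound on $\Lambda$, let $y_n=\|Y_n\|=1/\la_n$. For $n\ge2$, move
the term $k=n$ in \eqref{rec} to the left and take norms. Since
$q^{\binom n2}\le q$, this gives
$$
\eps\,y_n\le\sum_{k=1}^{n-1}y_ky_{n-k}, \qquad y_1=1.
$$
By induction, $\eps^{n-1}y_n$ does not exceed the Catalan number
$C_{n-1}\le4^{n-1}$. Hence $\Lambda\ge\eps/4$.

For the upper bound we use Zagier's determinant formula \cite{Zagier}, which
states that in the regular representation
$$
\det P_n=\prod_{k=1}^{n-1}\big(1-q^{k^2+k}\big)^{n!\,(n-k)/(k^2+k)}.
$$
We have $\la_n\le(\det P_n)^{1/n!}$ and $\sum_{k\ge1}1/(k^2+k)=1$. Therefore
$$
\Lambda\le\prod_{k\ge1}\big(1-q^{k^2+k}\big)^{1/(k^2+k)}
\le\eps\,\exp\sum_{k\ge1}\frac{\log(k^2+k)}{k^2+k}.
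$$
The last series equals $2.04\ldots$, which is less than $\log8$.
\end{proof}

\section{Complements}\label{section6}

\subsection{Fock spaces.}

Let $H$ be a Hilbert space with an orthonormal basis $(e_i)$. The $q$-Fock space
is the direct sum of the tensor powers $H^{\otimes n}$, equipped with the inner
products given by $P_n$. The operator $a_i^*$ is tensor multiplication by $e_i$
on the left.

\begin{corollary}
If $\dim H\ge2$, then the bottom of the spectrum of $\sum_ia_i^*a_i$ on the
orthogonal complement of the vacuum satisfies both bounds in \eqref{main}.
\end{corollary}

\begin{proof}
On $H^{\otimes n}$ this operator acts as $M_n$, so the lower bound is immediate.
For the upper bound, return to the proof of Lemma \ref{lemma2}. The vector
$\delta=\sum_{\si\in\Sym'}\si$ satisfies
$\langle X\delta,\delta\rangle=\|\delta\|^2/(q^2;q)_{n-1}$, and it generates a
copy of the permutation representation. Hence $M_n$ has an eigenvalue at most
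$(q^2;q)_{n-1}$ in this representation, which occurs in $H^{\otimes n}$ when
$\dim H\ge2$.
\end{proof}

The lower bounds also apply to twisted Fock spaces. Let $T_1,\dots,T_{n-1}$ be
self-adjoint operators of norm at most $q$ satisfying the braid relations. By a
theorem of Bo\.zejko and Speicher \cite{BS2}, the linear map sending each reduced
product $s_{i_1}\cdots s_{i_l}$ to $q^{-l}T_{i_1}\cdots T_{i_l}$ is completely
positive. It carries $P_{n}$ and $P_k\otimes P_{n-k}$ to the corresponding
twisted symmetrizers. So the lower bounds of Theorems \ref{thm1}, \ref{thm2} and
\ref{thm3} hold for these symmetrizers with the same constants.

\subsection{Norm and spectral radius.}

The bound \eqref{old} is obtained from $1/\om_n\le\|M_n^{-1}\|$ by estimating the
factors in Lemma \ref{lemma1} one at a time. Its exponent cannot be improved by a
better estimate of this norm.

Indeed, let $e_1,\dots,e_n$ be the basis of the permutation representation. By
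the description of $A$ in the proof of Lemma \ref{lemma2},
$$
M_n^{-1}e_1=\frac{Ae_1}{(q^2;q)_{n-1}}, \qquad
Ae_1=\sum_{j=0}^{n-1}c_je_{j+1},
$$
where $\sum_jc_jz^j=(qz;q)_{n-1}$. By \eqref{durfee},
$\lim_n\|Ae_1\|^2\ge1/(4\varphi)$. Hence
$$
\liminf_{n\to\infty}\|M_n^{-1}\|\ge\frac{\eps}{2\varphi^{3/2}}
=\exp\left(\frac{\pi^2/4+o(1)}{1-q}\right).
$$
Thus the difference between $\pi^2/4$ and $\pi^2/6$ is the difference between the
norm and the spectral radius of $M_n^{-1}$.

\subsection{The extremal representation.}

For fixed $n$ and $q\to1$, the upper bound in \eqref{finite} is attained up to
the factor $(n-1)/n$.

\begin{proposition}
Fix $n\ge2$. As $q\to1$,
$$
\om_n\sim(n-1)\,(n-1)!\,(1-q)^{n-1}.
$$
For $q$ close to $1$, the eigenvalue $\om_n$ of $M_n$ occurs only in the
irreducible representation $(n-1,1)$.
\end{proposition}

\begin{proof}
The cycle $t'_k$ has order $k$. Hence $\eps(1-q^{k+1}t'_k)^{-1}$ tends to
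$1/(k+1)$ times the average of the powers of $t'_k$. The product of these
averages over $k=1,\dots,n-1$ is the average $\pi'$ of all elements of $\Sym'$.
So
$$
\eps^{n-1}M_n^{-1}\to L:=\frac1{n!}\,A|_{q=1}\,\pi'.
$$
The element $L$ vanishes in the trivial representation and in every irreducible
representation without $\Sym'$-invariant vectors. Only $(n-1,1)$ remains, and
there $L$ has rank at most one. Since $E(A)=1$, the trace of $L$ in the regular
representation is $1/(n-1)!$. The multiplicity of $(n-1,1)$ is $n-1$, so the
nonzero eigenvalue of $L$ is $1/\big((n-1)\,(n-1)!\big)$. Both claims follow by
continuity of the spectrum.
\end{proof}

We conjecture that $\om_n$ occurs in the representation $(n-1,1)$ for all $n$ and
all $0<q<1$. This would express $\om(q)$ as the limit of the smallest eigenvalues
of explicit $n\times n$ matrices.

\end{document}
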